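\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}

\title[Eardley's conjecture]{The boundary of the trapped region in globally hyperbolic spacetimes and Eardley's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Eardley's conjecture, that the event horizon bounds the region swept out by outer trapped surfaces, for black holes of spacetime dimension at least \(4\) which settle down to a subextremal stationary state or have only strong singularities.
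No symmetry is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The event horizon of a black hole depends on the whole future of the spacetime, while an outer trapped surface can be recognized on a single slice.
Under the usual censorship hypotheses, outer trapped surfaces lie inside the black hole \cite{HE73}, \cite{Wal84}, \cite{CGS09}.
How much of the black hole they detect depends on the slice.
The trapped region of one slice is bounded by the apparent horizon \cite{AM09}, \cite{Eic10}, which in general lies strictly inside the event horizon, and a slice can come close to the Schwarzschild singularity with no outer trapped surface in its past \cite{WI91}.
Eardley \cite{Ear98} considered all slices at once.
By deforming surfaces in their two null directions, he argued that the boundary of the resulting region should be null, and he conjectured that it is the event horizon.
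The conjecture is quoted both for outer trapped and for marginally outer trapped surfaces; see \cite{Kri13} for a survey.
Schnetter and Krishnan \cite{SK06} gave numerical evidence, and Ben-Dov \cite{BD07} proved the conjecture for the spherically symmetric Vaidya spacetimes by constructing outer trapped surfaces with long thin fingers.
The analogous statement for surfaces with both null expansions negative is false \cite{BD07}, \cite{BeS11}.
We know of no proof of the conjecture for spacetimes without symmetry.

Our starting point is an idea from Larsson's work \cite{Lar18} on the trapped region of a Riemannian manifold, which has precursors in \cite{KH97}, \cite{AM09}, and \cite{Eic10}.
One shows that any two of the domains defining the trapped region are contained in a third, and deduces the structure of the boundary from this.
We prove such a statement for domains on different slices, and allow contracting parts of light cones to take part in the union.
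It follows, in every globally hyperbolic spacetime with noncompact slices which satisfies the null energy condition, that the trapped region is an open future set whose boundary is ruled by future inextendible null geodesics.
We also obtain a necessary and sufficient condition for this boundary to be the event horizon.

The main result, Theorem~\ref{thm:main}, says that every point in the interior of the black hole lies on an outer trapped surface in each of two situations.
In the first, the singularities are strong in the sense that light cones inside the black hole reconverge, and nothing is assumed about the horizon.
In the second, the metric near the horizon converges, at no particular rate, to a subextremal stationary one such as Kerr--Newman.
There we prove the marginal form of the conjecture as well: marginally outer trapped surfaces come arbitrarily close to every point of the event horizon.
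We do not claim that these surfaces are outermost in their slices, and we only treat surfaces which bound compact domains, as in gravitational collapse.
Some hypothesis is necessary, since the conjecture fails for extremal black holes, as we explain in Section~\ref{sec:definitions}.

\section{Slices and domains}
Throughout, \((M,g)\) is a smooth connected globally hyperbolic spacetime of dimension \(n+1\), where \(n\geq 3\), with noncompact Cauchy hypersurfaces.
We assume the null energy condition, that \(\Ric(\ell,\ell)\geq 0\) for all null vectors \(\ell\).
Standard causality theory, for which we refer to \cite{HE73} and \cite[Chapters~10 and~14]{ON83}, is used freely.
A \emph{future set} is a set \(F\) with \(J^+(F)\subseteq F\).
Its interior and its closure are again future sets.

A \emph{surface} is a smooth spacelike submanifold of codimension \(2\).
For a future null normal \(\ell\) we write \(\chi(X,Y)=g(\nabla_X\ell,Y)\), and \(\theta=\tr\chi\) is the \emph{expansion}.
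All sections of a null hypersurface through a given point have the same expansion there.
Along an affinely parametrized generator, the Raychaudhuri equation reads
\begin{equation}\label{eq:ray}
\theta'=-\W,\qquad \W=|\chi|^2+\Ric(\ell,\ell)\geq 0.
\end{equation}

\begin{definition}
A \emph{slice} is a smooth spacelike Cauchy hypersurface.
A \emph{domain} is a nonempty compact \(n\)-dimensional submanifold \(\Omega\), with smooth boundary, of a slice \(V\).
The expansion of \(\partial\Omega\) is always taken along the future null normal which points out of \(\Omega\).
We write \(\inte\Omega\) for the interior of \(\Omega\) in \(V\), and put
\[
\A(\Omega)=\{p\in I^-(V)\colon J^+(p)\cap V\subseteq\inte\Omega\}.
\]
\end{definition}

The set \(\A(\Omega)\) is open, by global hyperbolicity.
New slices will be produced by the following result.

\begin{theorem}[Bernal--S\'anchez {\cite[Theorems~1.1 and~1.2]{BS06}}]\label{thm:BS}
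Every compact spacelike acausal hypersurface with boundary is contained in a slice.
Every slice is the zero set of a smooth function \(t\colon M\to\R\) with past-directed timelike gradient whose level sets are slices.
\end{theorem}

We call such a function \(t\) a \emph{time function}.
Any two slices are identified diffeomorphically by the flow lines of a timelike vector field.

\begin{lemma}\label{lem:move-slice}
If \(p\in\A(\Omega)\), then there is a domain \(\Omega'\) with \(p\in\inte\Omega'\) which has the same boundary and the same outer null normal as \(\Omega\).
\end{lemma}
\begin{proof}
The union of a thin collar of \(\partial\Omega\) in \(V\) and a small spacelike disc through \(p\) is acausal, so it lies in a slice \(V'\).
Let \(\Omega'\) be the image of \(\Omega\) under the identification of \(V\) with \(V'\).
This identification fixes the collar, and the flow line through \(p\) meets \(V\) in \(\inte\Omega\).
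\end{proof}

\begin{lemma}\label{lem:isotopy}
Let \((\Sigma_s)_{s\in[0,1]}\) be a smooth isotopy of compact acausal surfaces.
If \(\Sigma_0\) bounds a domain, then so does \(\Sigma_1\), and its outer null normal is obtained from that of \(\Sigma_0\) by continuity.
\end{lemma}
\begin{proof}
A sufficiently thin spacelike collar of \(\Sigma_1\) is acausal, so it lies in a slice \(V'\).
Projecting the surfaces \(\Sigma_s\) to \(V'\) along the flow lines gives an isotopy of embedded hypersurfaces, the first of which bounds a domain.
Now apply the isotopy extension theorem.
The last statement holds because the two future null normals of \(\Sigma_s\) project to opposite sides of the projected hypersurface.
\end{proof}

\section{Trapped domains and black holes}\label{sec:definitions}
In this section we fix the meaning of the terms in the conjecture and state our two alternative hypotheses.

\begin{definition}
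A domain \(\Omega\) is \emph{trapped} if \(\theta<0\) on \(\partial\Omega\), and \emph{marginal} if \(\theta=0\) on \(\partial\Omega\).
Its boundary is then an \emph{outer trapped surface} or a \emph{marginally outer trapped surface}, respectively.
The \emph{trapped region} \(\T\subseteq M\) is the union of the trapped domains of all slices.
\end{definition}

\begin{definition}
A \emph{black hole region} is a closed future set \(B\) which contains every domain with \(\theta\leq 0\) on its boundary.
Its \emph{event horizon} is \(\partial B\).
\end{definition}

The intended example is the complement of the past of future null infinity.
That this set contains the domains with \(\theta\leq0\), under weak cosmic censorship in its usual forms, is the classical half of the conjecture; see \cite[Section~9.2]{HE73}, \cite[Section~12.2]{Wal84}, and \cite{CGS09}.
Null infinity plays no other role for us.

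\begin{definition}
A \emph{ray} from \(p\) is a future inextendible achronal null geodesic starting at \(p\).
It has no conjugate points, so the light cone of \(p\) is smooth along it.
The ray is \emph{expanding} if the expansion of this cone is nonnegative along all of it.
A black hole region \(B\) has \emph{strong singularities} if no expanding ray starts in the interior of \(B\).
\end{definition}

This is a version of Kr\'olak's strong curvature condition \cite{Kro86}.
By \eqref{eq:ray}, it holds if the integral of \(\Ric(\ell,\ell)\) diverges along every ray in the interior of \(B\).
It fails along the radial rays of the Schwarzschild interior, which is one reason for considering a second hypothesis.

\begin{definition}
Let \(S\) be a closed manifold of dimension \(n-1\), not necessarily connected.
A \emph{subextremal model} is a Lorentzian metric \(g_\infty\) on \(\R\times[-r_0,r_0]\times S\), with first two coordinates \(v\) and \(r\), such that
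\begin{itemize}
\item \(K=\partial_v\) is a Killing field, and the level sets of \(v\) are spacelike with \(v\) increasing to the future,
\item along \(\{r=0\}\), the field \(K\) is a null normal, \(g_\infty(K,\partial_r)>0\), and \(d|K|^2=-2\kappa\,g_\infty(K,\cdot)\) with \(\kappa>0\),
\item the expansion of the surfaces \(\{v\}\times\{r\}\times S\), in the direction of increasing \(r\), satisfies \(\partial_r\theta>0\) at \(r=0\).
\end{itemize}
\end{definition}

Since \(K\) is a Killing field, \(\theta=0\) at \(r=0\).
A neighborhood of the horizon of any subextremal Kerr--Newman black hole is a subextremal model, with Kerr--Schild time and corotating angles.
Indeed, write \(r\) for the Boyer--Lindquist radius, \(\vartheta\) for the polar angle, and \(D=(r^2+a^2)^2-a^2\Delta\sin^2\vartheta\).
The expansion of the Boyer--Lindquist spheres is a smooth positive multiple of \(\Delta\,\partial_rD\).
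Here \(\partial_rD>0\), and \(\Delta\) has a simple zero at the horizon.

\begin{definition}\label{def:settle}
A black hole region \(B\) \emph{settles down} if there are a subextremal model and an embedding of \((0,\infty)\times[-r_0,r_0]\times S\) in \(M\) such that
\begin{itemize}
\item \(g-g_\infty\) tends to zero in \(C^3\) as \(v\to\infty\),
\item each set \(\{v\}\times[-r_0,r_0]\times S\) lies in a slice \(V_v\), in which the surfaces \(\{v\}\times\{r\}\times S\) bound domains \(\Omega(v,r)\) increasing with \(r\),
\item each point of \(M\) lies in \(I^-(V_v)\) for all large \(v\),
\item for each \(\epsilon>0\) it holds that \(B\cap V_v\subseteq\Omega(v,\epsilon)\) for all large \(v\).
\end{itemize}
\end{definition}

No regularity of the event horizon is assumed.
To see that subextremality matters, consider a spherically symmetric collapse, with outgoing light cones labelled by a retarded time \(u\).
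The minimum of \(u\) on a trapped domain is attained at a boundary point away from the center.
There the boundary touches a cone from the future, so that cone has negative expansion.
Suppose now that at late times a radial collar of the event horizon is isometric to one in extremal Reissner--Nordstr\"om; see \cite{KU22} for collapse to such horizons.
The cones slightly inside the horizon stay in the collar and have positive expansion there, and hence at all earlier times by \eqref{eq:ray}.
The horizon and the complete cones outside it have nonnegative expansion.
So \(\T\) misses an open set of cones inside the black hole.

\section{Outer trapped surfaces through interior points}
We show here that a point in a trapped domain also lies on an outer trapped surface, with no change of topology.
The construction is in the spirit of the mean convex surgery of Lawson and Michelsohn \cite{LM84}.

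\begin{lemma}\label{lem:drill}
If \(\Omega\) is a trapped domain and \(p\in\A(\Omega)\), then \(p\) lies on an outer trapped surface diffeomorphic to \(\partial\Omega\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:move-slice} we may assume instead that \(p\in\inte\Omega\).
Join \(\partial\Omega\) to \(p\) by an embedded arc in \(\Omega\) which meets \(\partial\Omega\) once, orthogonally.
Near the arc, choose coordinates \((y,z)\in\R^{n-1}\times\R\) on the slice in which the arc is \(\{0\}\times[0,L]\), the domain is \(\{z\geq0\}\), and the metric is Euclidean at the points of the arc.
Let \(\rho=|y|\).
The expansion of a hypersurface of the slice is
\[
\theta=H_0+O(\rho)|A_0|+b,
\]
where \(H_0\) and \(A_0\) are its Euclidean mean curvature and second fundamental form, and \(b\) is a continuous function of the point and the normal.
For the plane \(\{z=0\}\) we have \(b<0\).

Fix a small \(\rho_0\), and for \(\epsilon\ll\rho_0\) let \(z_0=2\sqrt{\epsilon\rho_0}\).
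We remove from \(\Omega\) a rotationally symmetric hole.
Its wall consists of the graph
\[
z=z_0-2\sqrt{\epsilon(\rho-\epsilon)},\qquad \epsilon\leq\rho\leq\rho_0,
\]
cut off to zero by a fixed function between \(\rho_0/2\) and \(\rho_0\), followed by the cylinder \(\rho=\epsilon\) for \(z\geq z_0\) and by a hemisphere with tip \(p\).
The part over \(\rho\geq\rho_0/2\) converges smoothly to \(\partial\Omega\) as \(\epsilon\to0\), so it has \(\theta<0\).
The rest of the graph has \(n-2\) Euclidean principal curvatures equal to \(-\sqrt\epsilon\rho^{-3/2}\) and one equal to \(\frac12\sqrt\epsilon\rho^{-3/2}\).
Hence \(H_0\leq-c|A_0|\) there, with \(c=c(n)>0\), and likewise on the cylinder and the hemisphere.
If \(\rho_0\) is small, then \(\theta\leq-\frac c2|A_0|+b\) on these parts.
There is a constant \(\Lambda\) such that, for small \(\epsilon\), the graph is so close to \(\{z=0\}\) in position and slope on \(\{\rho\geq\Lambda\epsilon\}\) that \(b<0\).
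Everywhere else \(|A_0|\geq\Lambda^{-3/2}/\epsilon\).
Thus \(\theta<0\) on all parts when \(\epsilon\) is small.

At the two junctions the wall is a \(C^1\) graph \(\rho=\rho(z)\).
Since \(\theta\) is affine in \(\rho''\), mollifying there preserves \(\theta<0\).
\end{proof}

\section{Marginal surfaces along null geodesics}\label{sec:marginal}
The goal of this section is Proposition~\ref{prop:marginal}, which carries a marginally outer trapped surface far into the past along one null geodesic.
The surfaces we obtain have thin fingers, like those in \cite{BD07}, but their expansion vanishes identically.
Throughout the section, \(\Omega\) is a domain in a slice \(V\), and \(\Sigma=\partial\Omega\).

\begin{definition}
A \emph{generator} from \(x\in\Sigma\) to \(p\neq x\) is a past-directed null geodesic segment \(\gamma\) whose future tangent at \(x\) is the outer null normal.
It is \emph{regular} if it contains no focal point of \(\Sigma\), and every causal curve from a point of \(\gamma\) to \(\Sigma\) is part of \(\gamma\).
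\end{definition}

\begin{lemma}\label{lem:generator}
Every neighborhood of a point \(z\in I^-(V)\cap\partial\A(\Omega)\) contains the endpoint of a regular generator.
\end{lemma}
\begin{proof}
Let \(E=V\setminus\inte\Omega\).
Then \(z\in J^-(E)\), since \(z\notin\A(\Omega)\), and \(z\notin I^-(E)\), since \(z\) is a limit of points of \(\A(\Omega)\).
So every causal curve from \(z\) to \(E\) is an unbroken null geodesic which arrives at \(\Sigma\) along the outer null normal and has no focal point in its interior.
Choose one, and remove a short piece at \(z\).
What remains is regular, since any causal curve from it to \(\Sigma\) can be prolonged to one from \(z\).
\end{proof}

Fix a regular generator \(\gamma\) from \(x\) to \(p\), and a time function \(t\) with \(V=\{t=0\}\).
Let \(t(p)=-T\).
Choose coordinates \((u,y)\in\R\times\R^{n-1}\) on \(V\) centered at \(x\), with \(\Omega=\{u\geq0\}\), and extend them to be constant along the outer null normal geodesics of the level sets of \(u\).
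As there are no focal points, \((u,t,y)\) are coordinates on a small tube \(\U\) around \(\gamma\), in which \(\Sigma\cap\U=\{u=t=0\}\) and
\begin{equation}\label{eq:metric}
g=-2f\,du\,dt+\alpha\,du^2+2\beta_i\,du\,dy^i+h_{ij}\,dy^idy^j,\qquad f>0.
\end{equation}
Along a future causal curve in \(\U\) we have \(\dot u\geq0\) and \(|\dot u|+|\dot y|\leq C\dot t\).
Hence \eqref{eq:metric} gives \(|\dot y|^2\leq C\dot u\dot t\), and by the Cauchy--Schwarz inequality the increments along the curve satisfy
\begin{equation}\label{eq:causal}
|\Delta y|^2\leq C\,\Delta u\,\Delta t,\qquad \Delta u\geq0,\qquad\Delta t\geq0.
\end{equation}
Fix a smaller tube \(\U'\) with compact closure in \(\U\).

\begin{lemma}\label{lem:localize}
Suppose that \(X\) lies in a sufficiently small neighborhood of \(\Sigma\cup\gamma\), and that \(X\setminus\U'\) lies in a surface sufficiently \(C^1\)-close to \(\Sigma\).
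Then every nonconstant causal curve with both endpoints in \(X\) is contained in \(\U\).
\end{lemma}
\begin{proof}
Otherwise a sequence of such curves, not contained in \(\U\), converges uniformly to a causal curve with endpoints in \(\Sigma\cup\gamma\).
Since \(\gamma\) is regular and \(\Sigma\) is acausal, the limit is part of \(\gamma\) or a single point.
It is not contained in \(\U\), so it is a point of \(\Sigma\setminus\U\).
A limiting direction of the chords is then both causal and tangent to \(\Sigma\), which is impossible.
\end{proof}

\begin{lemma}\label{lem:finger}
Suppose that \(\Omega\) is marginal and that \(\W>0\) at \(x\).
Then \(p\) lies on a marginally outer trapped surface diffeomorphic to \(\Sigma\).
\end{lemma}
\begin{proof}
We first build a surface with small expansion, then slide it along its own null normals, and finally check that the result bounds a domain.

Let \(f_0(t)\) and \(h_0(t)\) be the values of \(f\) and \(h\) on \(\gamma\).
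The second fundamental form of \(\{u=0\}\) along \(\gamma\), with respect to \(\partial_t\), is
\[
\tfrac12\dot h_0=\sigma+\tfrac{\theta_0}{n-1}h_0,
\]
with \(\sigma\) trace-free.
We have \(\theta_0(0)=0\), so \(\theta_0\geq0\) on \([-T,0]\) by \eqref{eq:ray}.
Given \(\delta\in(0,1)\), there is a smooth trace-free \(P(t)\) with \(P(0)=0\), \(|P|\leq\delta\), and
\begin{equation}\label{eq:shear}
|\sigma+P|^2+\Ric(\partial_t,\partial_t)>0\quad\text{on }[-T,0].
\end{equation}
Indeed, \eqref{eq:shear} holds near \(t=0\) for all small \(P\).
Elsewhere a generic small \(P\) gives \(\sigma+P\neq0\), since the trace-free symmetric forms make up a space of dimension at least \(2\).
Put
\[
q=\frac1{f_0}\Bigl(P-\frac{\theta_0}{n-1}h_0\Bigr).
\]
Then \(q(0)=0\), \(|q|\leq C\), and \(q(y,y)\leq C\delta|y|^2\).
Here and below, \(C\) does not depend on \(\delta\).

Let \(\omega\) be a smooth nonincreasing function which equals \(0\) on \((-\infty,1]\) and \(-T\) on \([2,\infty)\).
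For \(\eta>0\) and \(s\in[0,1]\), define
\[
w(y)=s\,\omega\bigl(\eta\log(1/|y|)\bigr),\qquad U(y)=\tfrac12q(w(y))(y,y),
\]
and replace \(\Sigma\cap\U\) by \(\{u=U(y),\ t=w(y)\}\).
This changes nothing where \(|y|\geq e^{-1/\eta}\).
The function \(w\) is nondecreasing in \(|y|\), is constant near \(0\), and satisfies \(|y|^k|\nabla^kw|\leq C_k\eta\) for \(k\geq1\).
We write \(o(1)\) for quantities which tend to zero with \(\eta\), uniformly in \(s\) and \(y\).

For \(0<\rho\leq e^{-1/\eta}\), set \(y=\rho\hat y\) and \(u=\rho^2\hat u\), and multiply the metric by \(\rho^{-2}\).
This is Penrose's plane wave scaling \cite{Pen76}.
It does not change \(\theta\) or \(\W\) if null normals are normalized by \(dt(\ell)=1\).
Up to errors which are \(o(1)\) in every \(C^k\) on compact sets, the metric becomes
\[
g_0=-2f_0(t)\,d\hat u\,dt+h_0(t)_{ij}\,d\hat y^id\hat y^j,
\]
and the part of our surface over \(\frac12\leq|\hat y|\leq2\) becomes
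\[
\hat u=\tfrac12q(t_0)(\hat y,\hat y),\qquad t=t_0,
\]
where \(t_0\) is the value of \(w\) at radius \(\rho\).
In \(g_0\), the field \(\partial_{\hat u}\) is parallel and \(\nabla_{\partial_i}\partial_j=(\dot h_0)_{ij}(2f_0)^{-1}\partial_{\hat u}\).
So this model surface has induced metric \(h_0(t_0)\), and at each of its points
\[
\chi=\tfrac12\dot h_0+f_0q=\sigma+P.
\]
Its expansion is therefore zero.
Its value of \(\W\) is the left side of \eqref{eq:shear}, because \(\ell\) tends to \(\partial_t\) in the original coordinates.

Let \(\Theta(y,\tau)\) be the expansion of the outgoing null hypersurface of our surface, on the geodesic labelled \(y\), at time \(w(y)+\tau\).
For the model, \(\Theta=0\) and \(\partial_\tau\Theta\leq-c<0\) at \(\tau=0\), uniformly in \(t_0\).
By the implicit function theorem in the rescaled coordinates, the equation \(\Theta=0\) has a unique solution \(\tau(y)\) in a fixed small interval, and
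\[
|\tau|+|y||\nabla\tau|=o(1).
\]
It vanishes where \(\Sigma\) was not changed.
Near \(y=0\) the function \(w\) is constant, so letting \(\rho\to0\) with \(\eta\) fixed shows that \(\Theta(0,0)=0\) and \(\partial_\tau\Theta(0,0)<0\).
Hence \(\tau\) is smooth at \(0\), and \(\tau(0)=0\).
Let \(\Sigma_s\) be the section of the null hypersurface at time \(w+\tau\).
It is a smooth immersed surface with zero expansion, \(\Sigma_0=\Sigma\), and \(p\in\Sigma_1\).

By Lemma~\ref{lem:isotopy}, it remains to see that \(\Sigma_s\) is embedded and acausal.
By Lemma~\ref{lem:localize}, only causal curves in \(\U\) need be considered.
The coordinates \((u,t,Y)\) of the point of \(\Sigma_s\) labelled \(y\) satisfy, for small \(\eta\),
\begin{gather*}
\nabla Y=I+o(1),\qquad t=w+o(1),\qquad |y||\nabla t|=o(1),\\
|u|\leq C|y|^2,\qquad|\nabla u|\leq C|y|,\qquad u\leq C\delta|y|^2.
\end{gather*}
Suppose that \(y_1\neq y_2\) and that a future causal curve in \(\U\), possibly constant, runs from the point labelled \(y_1\) to the point labelled \(y_2\).
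Then \eqref{eq:causal} gives
\begin{equation}\label{eq:chord}
|y_1-y_2|^2\leq C\,\Delta u\,\Delta t.
\end{equation}
Let \(R=\max(|y_1|,|y_2|)\), and take \(\delta\leq\frac14\).
There are three cases.

\smallskip
\noindent\textbf{Case I: \(|y_1|<\sqrt\delta\,|y_2|\).}
Here \(|y_1-y_2|\geq R/2\), \(\Delta u\leq C\delta R^2\), and \(\Delta t\leq T+1\).
This contradicts \eqref{eq:chord} if \(\delta\) is small.
We fix such a \(\delta\).

\smallskip
\noindent\textbf{Case II: \(|y_2|<\sqrt\delta\,|y_1|\).}
Again \(|y_1-y_2|\geq R/2\), and \(\Delta u\leq CR^2\).
The monotonicity of \(w\) gives \(\Delta t\leq o(1)\), which contradicts \eqref{eq:chord} for small \(\eta\).

\smallskip
\noindent\textbf{Case III: \(\min(|y_1|,|y_2|)\geq\sqrt\delta\,R\).}
The two labels are joined in the annulus \(\sqrt\delta R\leq|y|\leq R\) by a path of length at most \(3|y_1-y_2|\).
So \(\Delta u\leq CR|y_1-y_2|\) and \(\Delta t\leq o(1)|y_1-y_2|/R\), which again contradicts \eqref{eq:chord} for small \(\eta\).
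\end{proof}

The condition \(\W>0\) fails on stationary horizons, so we need to remove it.
We call a marginal domain \emph{nondegenerate} if the linearization of \(\theta\) under normal variations of its boundary within the slice is invertible.
This elliptic operator is the stability operator of \cite{AMS08}.

\begin{proposition}\label{prop:marginal}
Let \(\Omega\subset V\) be a nondegenerate marginal domain.
Then every open set \(O\) which meets \(I^-(V)\cap\partial\A(\Omega)\) also meets a marginally outer trapped surface diffeomorphic to \(\partial\Omega\).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:generator} there is a regular generator from some \(x\) to some \(p\in O\), and we use the notation above.
Let \(b\colon\Sigma\to[0,T]\) be smooth and supported in a small disc around \(x\), with \(b(x)=T\).
For a small \(\psi\in C^{3,\alpha}(\Sigma)\), let \(N_\psi\) be the outgoing null hypersurface of the normal graph of \(\psi\) in \(V\).
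For \(s\in[0,1]\), let \(\Sigma_{s,\psi}\) be its section at time \(-sb(y)\) on the geodesic labelled \(y\in\Sigma\).

In \(\U\), the hypersurface \(N_\psi\) is a level set of a function like \(u\), so a causal curve in \(\U\) between two of its points follows one of its null geodesics.
Take the disc and \(\psi\) small enough.
Lemma~\ref{lem:localize} then shows that \(\Sigma_{s,\psi}\) is acausal, and hence bounds a domain by Lemma~\ref{lem:isotopy} if \(\psi\) is smooth.
It also shows that the geodesics with labels in the disc, followed from \(\Sigma_{s,\psi}\) back to time \(-T\), are regular generators when \(s<1\).
We may assume that they end in \(O\).

Let \(\Theta(s,\psi)\) be the expansion of \(\Sigma_{s,\psi}\), taken with respect to the affine tangent normalized by \(dt(\ell)=1\) on \(V\).
Its value at \(y\) is a smooth function of \(s\), \(y\), and the \(2\)-jet of \(\psi\) at \(y\).
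By \eqref{eq:ray}, \(\partial_s\Theta\) is a positive multiple of \(b\W\), and so is nonnegative.
Let \(s_*\) be the largest \(s\in[0,1]\) with \(\Theta(s,0)=0\).
If \(s_*=1\), then \(\Sigma_{1,0}\) is a marginally outer trapped surface through \(p\).

Suppose that \(s_*<1\).
The difference \(\Theta(s_*,\psi)-\Theta(0,\psi)\) is nonnegative and vanishes at \(\psi=0\), so its derivative at \(\psi=0\) is zero.
Hence \(D_\psi\Theta(s_*,0)=D_\psi\Theta(0,0)\), which is elliptic and invertible.
The implicit function theorem gives a smooth family \(\psi_s\) with \(\psi_{s_*}=0\) and \(\Theta(s,\psi_s)=0\), and each \(\psi_s\) is smooth by elliptic regularity.
If \(b\W\) vanished on \(\Sigma_{s,\psi_s}\) for all \(s\) in some interval \([s_*,s_*+\epsilon]\), then differentiation in \(s\) would give \(\psi_s=0\) on this interval, contrary to the choice of \(s_*\).
So for some \(s\) arbitrarily close to \(s_*\), the marginally outer trapped surface \(\Sigma_{s,\psi_s}\) has a point with label in the disc at which \(\W>0\).
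Apply Lemma~\ref{lem:finger} to the regular generator from this point.
\end{proof}

\section{The red-shift}
Suppose in this section that \(B\) settles down, and use the notation of Definition~\ref{def:settle}.
We show that the light from an interior point of \(B\) cannot stay close to the horizon.
The vector field we use is a variant of the red-shift field of Dafermos and Rodnianski \cite{DR09}.

\begin{lemma}\label{lem:redshift}
For every sufficiently small \(\epsilon>0\) and every point \(p\) in the interior of \(B\), it holds that \(p\in\A(\Omega(v,-\epsilon))\) for all large \(v\).
\end{lemma}
\begin{proof}
Let \(X=e^{\lambda v}(\partial_r+cK)\), where \(0<\lambda<\min\kappa\).
For a \(g_\infty\)-null vector \(\ell\) at \(r=0\) with \(dv(\ell)=1\),
\[
e^{-\lambda v}(\mathcal L_Xg_\infty)(\ell,\ell)
=(\mathcal L_{\partial_r}g_\infty)(\ell,\ell)+2\lambda\,g_\infty(\partial_r,\ell)+2\lambda c\,g_\infty(K,\ell).
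\]
For \(\ell=K\) this equals \(2(\lambda-\kappa)g_\infty(K,\partial_r)<0\), and for all other \(\ell\) we have \(g_\infty(K,\ell)<0\).
By compactness we can fix \(c>0\) so that it is negative for all \(\ell\).

Next write \(g_\infty(K,\cdot)=\mu\,dr+r\xi\) with \(\mu>0\).
Evaluating this form on \(K\), and also computing its norm, we find
\[
\mu^2|dr|^2=-|K|^2+O(r^2)=2\kappa\mu r+O(r^2).
\]
So the gradient of \(r\) is future timelike for small negative \(r\).
Given a small \(\epsilon\) and the point \(p\), we can therefore choose \(v_1\) so that the following hold for the metric \(g\) when \(v\geq v_1\):
\begin{itemize}
\item \(\mathcal L_Xg\) is negative on null vectors in \(\{|r|\leq4\epsilon\}\),
\item \(v\) increases along future causal curves, and \(r\) decreases along them at \(r=-\epsilon\),
\item \(B\cap V_v\subseteq\inte\Omega(v,\epsilon)\) and \(p\in I^-(V_v)\).
\end{itemize}
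By the first property, the flow \(\Phi_s\) of \(X\), for \(s\geq0\), maps future causal curves to future causal curves as long as they stay in this region.

Suppose that there are \(v_j\to\infty\) and points \(x_j\in J^+(p)\cap V_{v_j}\) outside \(\inte\Omega(v_j,-\epsilon)\).
Follow a causal curve from \(p\) to \(x_j\) backwards.
It lies in \(B\), so by the last two properties it stays in \(\{|r|\leq\epsilon\}\) until it reaches a point \(y_j\in J^+(p)\) with \(v=v_1\).
The map \(\Phi_s\) moves points in the direction \(\partial_r+cK\), and increases \(r\) by
\[
-(\lambda c)^{-1}\log(1-\lambda cs\,e^{\lambda v}),
\]
which is increasing in \(v\).
Choose \(s_j\) so that this amount is \(2\epsilon\) at \(v=v_j\).
Then \(s_j\to0\), and \(\Phi_{s_j}\) maps the arc from \(y_j\) to \(x_j\) to a future causal curve ending in \(\{r\geq\epsilon\}\), outside \(B\).
Hence \(\Phi_{s_j}(y_j)\notin B\).
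But these points accumulate in \(J^+(p)\), which lies in the interior of \(B\).
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:late}
For every sufficiently small \(\epsilon>0\) and all large \(v\), the domain \(\Omega(v,-\epsilon)\) is trapped and is contained in a nondegenerate marginal domain in \(V_v\) with boundary diffeomorphic to \(S\).
\end{lemma}
\begin{proof}
The first statement holds for \(g_\infty\), since \(\theta=0\) and \(\partial_r\theta>0\) at \(r=0\), and it is stable under \(C^1\)-small changes of the metric.
For the second, regard the expansion of the graph \(r=\psi\) in \(V_v\) as a map from \(C^{2,\alpha}(S)\) to \(C^{0,\alpha}(S)\).
For \(g_\infty\) it vanishes at \(\psi=0\).
Its linearization has negative definite second order coefficients and zeroth order coefficient \(\partial_r\theta>0\), so it is invertible by the maximum principle.
Since \(g\to g_\infty\) in \(C^3\), the inverse function theorem gives zeros \(\psi_v\to0\) with invertible linearization.
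They are smooth by elliptic regularity.
\end{proof}

\section{Proof of the main theorem}
We now turn to the union property, Proposition~\ref{prop:union}, and deduce from it the structure of the trapped region and Theorem~\ref{thm:main}.
The first lemma rounds off corners as in \cite{KH97}.
Interiors and boundaries in it are relative to the slice.

\begin{lemma}\label{lem:glue}
Let \(Z\) be a nonempty compact subset of a slice \(V\).
Suppose that each \(z\in\partial Z\) lies on a smooth hypersurface of \(V\), one side of which is contained in \(Z\) near \(z\), and whose expansion towards the other side is negative at \(z\).
Then \(Z\) lies in the interior of a trapped domain in \(V\).
\end{lemma}
\begin{proof}
Call a domain \(D\subset V\) \emph{good} if \(\theta<0\) on \(\partial D\setminus\inte Z\).
This condition is open under \(C^2\) perturbations.
For \(z\in\partial Z\), bend the given hypersurface slightly inwards and close it up, to obtain a domain in \(\inte Z\cup\{z\}\) with \(\theta<0\) at the boundary point \(z\).
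It is good, and so is a slight enlargement of it.
Small balls in \(\inte Z\) are also good.
Hence \(Z\) is covered by the interiors of finitely many good domains.
A good domain which contains \(Z\) in its interior is trapped, so it is enough to show that any two good domains lie in a third.

Write them as \(\{\phi_0\geq0\}\) and \(\{\phi_1\geq0\}\), with defining functions equal to \(-1\) outside a compact set.
After enlarging one of them slightly, we may assume that the boundaries are transverse.
Let \(\zeta\) be a smooth function with \(\zeta(s)=\max(s,0)\) for \(|s|\geq1\) and \(\zeta''>0\) on \((-1,1)\), and put
\[
\phi=\phi_0+\eta\,\zeta\bigl((\phi_1-\phi_0)/\eta\bigr)\geq\max(\phi_0,\phi_1).
\]
With \(\lambda=\zeta'\in[0,1]\) we have
\begin{align*}
d\phi&=(1-\lambda)\,d\phi_0+\lambda\,d\phi_1,\\
\nabla^2\phi&=(1-\lambda)\nabla^2\phi_0+\lambda\nabla^2\phi_1+\eta^{-1}\zeta''\,(d\phi_1-d\phi_0)^2.
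\end{align*}
Near the intersection of the boundaries, \(d\phi\) and \(d\phi_1-d\phi_0\) are linearly independent.
So for small \(\eta\) the set \(D_\eta=\{\phi\geq0\}\) is a domain, and on the rounded part of its boundary
\[
\theta\leq\tilde\theta(\lambda,z)-c\,\zeta''/\eta.
\]
Here \(c>0\), and \(\tilde\theta\) is a continuous function, independent of \(\eta\), which is the expansion of the level set of \(\phi_\lambda\) when \(\lambda\in\{0,1\}\).
Suppose that \(\theta\geq0\) at points \(z_\eta\in\partial D_\eta\setminus\inte Z\) along a sequence \(\eta\to0\).
These points lie on the rounded part, so a subsequence converges to a point \(z\notin\inte Z\) on both boundaries.
Moreover \(\zeta''\to0\) at \(z_\eta\), so we may assume that \(\lambda\) tends to \(0\) or \(1\).
Then one of the two boundaries has \(\theta\geq0\) at \(z\), which is a contradiction.
\end{proof}

\begin{definition}
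Let \(F\) be a closed future set.
A point \(z\in\partial F\) is \emph{contracting} if it lies on a future null geodesic which leaves some surface \(\Sigma\subseteq F\) orthogonally, at a point \(x\neq z\), in a direction of negative expansion.
The surface \(\Sigma\) need not be compact.
\end{definition}

\begin{proposition}\label{prop:union}
Let \(F\) be a closed future set and \(V\) a slice such that \(F\cap V\) is nonempty and compact.
If every point of \(\partial F\cap V\) is contracting, then \(F\cap V\) lies in the interior of a trapped domain in \(V\).
In particular, this holds for \(F=J^+(\Omega_1\cup\dots\cup\Omega_N)\) whenever \(\Omega_1,\dots,\Omega_N\subset I^-(V)\) are trapped domains.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:glue} by means of support null hypersurfaces, as in \cite{Gal00}.
Let \(z\in\partial F\cap V\), and let \(\Sigma\) and \(x\) be as in the definition.
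There is no focal point of \(\Sigma\) strictly between \(x\) and \(z\), since otherwise \(z\) would lie in \(I^+(\Sigma)\), and hence in the interior of \(F\).
So the index form of \(\Sigma\) is nonnegative on fields which vanish at \(z\) or earlier.

Push \(\Sigma\) along its other future null normal by a small multiple of the squared distance from \(x\).
This gives a surface \(\Sigma'\subseteq F\), tangent to \(\Sigma\) at \(x\), whose form \(\chi\) at \(x\) is larger by \(\epsilon\) times the induced metric.
For small \(\epsilon\) its expansion is still negative.
Its index form on a field \(J\) exceeds that of \(\Sigma\) by \(\epsilon|J(x)|^2\).
Since a nontrivial \(\Sigma'\)-Jacobi field has \(J(x)\neq0\), there is no focal point of \(\Sigma'\) up to and including \(z\).
So \(\Sigma'\) generates a null hypersurface \(N\subseteq F\) which is smooth near \(z\) and has negative expansion at \(z\), by \eqref{eq:ray}.
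The future side of \(N\) lies in \(F\).
Thus \(N\cap V\) is the hypersurface required in Lemma~\ref{lem:glue}.

For the last statement, a point of \(\partial F\cap V\) lies in \(J^+(\Omega_i)\setminus I^+(\Omega_i)\) for some \(i\).
It therefore lies on an outer null normal geodesic of \(\partial\Omega_i\), and is contracting.
\end{proof}

\begin{theorem}\label{thm:structure}
The trapped region \(\T\) is an open future set, and it is the set of points which lie on outer trapped surfaces.
A point lies outside \(\T\) if and only if there is an expanding ray from it which is disjoint from \(\T\).
In particular, from each point of \(\partial\T\) there is an expanding ray contained in \(\partial\T\).
\end{theorem}
\begin{proof}
Fix a time function \(t\).
Let \(\Omega\) be a trapped domain and \(p\in J^+(\Omega)\).
Applying Proposition~\ref{prop:union} on a late level set of \(t\) gives a trapped domain \(\Omega'\) with \(p\in\A(\Omega')\).
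By Lemma~\ref{lem:move-slice}, the open set \(\A(\Omega')\) is contained in \(\T\).
So \(\T\) is an open future set, and each of its points lies on an outer trapped surface by Lemma~\ref{lem:drill}.

Suppose that every expanding ray from a point \(p\) meets \(\T\).
We must show that \(p\in\T\).
Each inextendible future null geodesic from \(p\) has, at some value of \(t\), one of the following properties:
\begin{enumerate}
\item it lies in \(I^+(p)\),
\item it lies in \(I^+(\Omega)\) for a trapped domain \(\Omega\),
\item it has not yet reached a conjugate point, and the light cone of \(p\) has negative expansion.
\end{enumerate}
Indeed, (1) occurs if it is not a ray, (3) if it is a ray which is not expanding, and (2) otherwise.
At a fixed value of \(t\), each property is open in the initial direction.
The sphere of directions is compact, so finitely many values of \(t\) and finitely many trapped domains \(\Omega_1,\dots,\Omega_N\) suffice.
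Let \(V\) be a level set of \(t\) later than all of these, and let
\[
F=J^+(\{p\}\cup\Omega_1\cup\dots\cup\Omega_N).
\]
A point of \(\partial F\cap V\) which lies in some \(J^+(\Omega_i)\) is contracting, as before.
Any other point of \(\partial F\cap V\) lies on a null geodesic from \(p\) for which (1) and (2) are impossible.
So (3) holds, and a local section of the light cone shows that this point is contracting too.
By Proposition~\ref{prop:union}, \(J^+(p)\cap V\) lies in the interior of a trapped domain, and hence \(p\in\T\).
The converse implication is trivial.

Finally, if \(p\in\partial\T\), then \(p\notin\T\) and \(J^+(p)\subseteq\overline\T\).
So a ray from \(p\) which is disjoint from \(\T\) lies in \(\partial\T\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \((M,g)\) be a globally hyperbolic spacetime of dimension at least \(4\) with noncompact slices which satisfies the null energy condition, and let \(B\) be a black hole region.
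Then \(\T\) is contained in the interior of \(B\), with equality if and only if every expanding ray which starts in the interior of \(B\) meets \(\T\).

Equality holds if \(B\) has strong singularities, and also if \(B\) settles down.
In both cases the points on outer trapped surfaces are exactly the interior points of \(B\), and \(\partial\T\) is the event horizon.

If \(B\) settles down, then the outer trapped surfaces can be chosen diffeomorphic to \(S\), and every neighborhood of every point of the event horizon meets a marginally outer trapped surface diffeomorphic to \(S\).
\end{theorem}
\begin{proof}
We have \(\T\subseteq B\) by definition, and \(\T\) is open.
The criterion for equality follows from Theorem~\ref{thm:structure}, and it is satisfied vacuously if \(B\) has strong singularities.
Since a closed future set is the closure of its interior, equality implies \(\partial\T=\partial B\).

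Suppose that \(B\) settles down, and let \(p\) be an interior point of \(B\).
By Lemmas~\ref{lem:redshift} and~\ref{lem:late}, for small \(\epsilon\) and large \(v\) the domain \(\Omega(v,-\epsilon)\) is trapped and \(p\in\A(\Omega(v,-\epsilon))\).
By Lemma~\ref{lem:drill}, \(p\) lies on an outer trapped surface diffeomorphic to \(S\).

Finally, let \(O\) be an open neighborhood of a point \(q\in\partial B\), and choose a future timelike curve in \(O\) from \(q\) to a point \(p\).
Then \(p\) is an interior point of \(B\).
By the same two lemmas, \(p\in\A(\Omega)\) for a nondegenerate marginal domain \(\Omega\subset V_v\) with boundary diffeomorphic to \(S\).
By Lemma~\ref{lem:move-slice}, each point of the open set \(\A(\Omega)\) lies in a marginal domain, and hence in \(B\).
So \(q\notin\A(\Omega)\), and the curve meets \(\partial\A(\Omega)\).
The curve lies in \(I^-(V_v)\), so Proposition~\ref{prop:marginal} gives a marginally outer trapped surface, diffeomorphic to \(S\), which meets \(O\).
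\end{proof}

\end{document}
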